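# A Short Proof of the Prime-to-$p$ Anabelian Theorem for Hyperbolic Curves over Finite Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Saïdi and Tamagawa that every isomorphism between geometrically prime-to-$p$ fundamental groups of hyperbolic curves over finite fields is geometric. Proper and affine curves are treated together. Cuspidalization and the reconstruction of function fields are replaced by Tate's theorem on homomorphisms of abelian varieties and the pigeonhole principle.

**Contents**

- §0. Introduction
- §1. Characterization of Frobenius Elements
- §2. Kummer Theory and Tate's Theorem
- §3. Construction of the Isomorphism
- §4. Recovering the Algebraic Structure

## §0. Introduction

Consider a hyperbolic curve $U$ over a finite field $k$ of characteristic $p$. Its smooth compactification $X$ is geometrically connected of genus $g$, the complement $X-U$ has $r$ geometric points, and $2g-2+r>0$. Replacing the geometric fundamental group of $U$ by its maximal prime-to-$p$ quotient $\Delta_U$ turns the homotopy sequence into an exact sequence
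$$1\to\Delta_U\to\Pi_U\to G_k\to1 .$$
Let $\tilde U\to U$ be the Galois covering with group $\Pi_U$. Our subject is the main theorem of [ST1].

**Theorem 1 (Saïdi, Tamagawa).** *Let $U$, $V$ be hyperbolic curves over finite fields $k_U$, $k_V$. For every isomorphism of profinite groups $\alpha:\Pi_U\xrightarrow{\sim}\Pi_V$, there is exactly one commutative square of schemes*
$$\begin{array}{ccc}
\tilde U&\xrightarrow{\ \tilde f\ }&\tilde V\\
\downarrow&&\downarrow\\
U&\xrightarrow{\ f\ }&V
\end{array}$$
*such that $f$, $\tilde f$ are isomorphisms and $\alpha(\gamma)=\tilde f\gamma\tilde f^{-1}$ for all $\gamma\in\Pi_U$.*

For full fundamental groups, the corresponding theorem is due to Tamagawa for affine curves ([Tamagawa]) and to Mochizuki for proper curves ([Mochizuki]). The proof in [ST1] starts from Tamagawa's characterization of decomposition groups and has three further parts. A theorem of Boxall on torsion points bounds the set of points that decomposition groups fail to distinguish. Mochizuki's theory of cuspidalizations produces a multiplicative group of functions, together with their values. Finally, the addition of functions is reconstructed. The refinement [ST2] also relies on cuspidalizations.

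A second approach, proposed in [BKT], reconstructs a curve from the position of its points in the abstract group of its Jacobian. This was achieved in [Zilber] and extended to generalized Jacobians in [CDH]. It was applied to fundamental groups by Booher and Voloch, by Stix (cf. [BV], §3), and by Yamaguchi ([Yamaguchi], §2). These applications rest on the restricted trichotomy theorem of model theory. They also use the $p$-primary torsion of the Jacobian, which is absent from $\Delta_U^{\rm ab}$.

**Question.** Can the isomorphism of curves be obtained directly from the Jacobians, without reconstructing a field by either method?

We show that it can, and we prove Theorem 1 together with its tame variant (Theorem 3.2; cf. [ST1], Corollary 3.10).

Here is the idea. Let $C$, $D$ be compactifications of corresponding coverings of $U$, $V$, defined over $\mathbb F_Q$ and embedded in their Jacobians, and let $F$ be the Frobenius. Then $\alpha$ relates each $x\in C(\mathbb F_{Q^n})$ to some $y\in D(\mathbb F_{Q^n})$. By Tate's theorem, there is a homomorphism $u:J_C\to J_D$, depending on $n$, with $u(x)=y$ up to $p$-primary torsion.

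Only the class of $u$ modulo $F^n-1$ matters. By the pigeonhole principle, some $(F^i-F^j)u$, with $i>j$ bounded independently of $n$, is congruent to a homomorphism $v$ whose degree on $C$ is smaller than $\#C(\mathbb F_{Q^n})$. If $n$ is a large prime, $F^i-F^j$ kills the $p$-primary error, so that
$$v(x)=F^iy-F^jy .$$
Thus $v(C)$ meets the fixed surface $D-D$ more often than its degree allows, unless it lies in that surface. For non-hyperelliptic $D$, a nonzero point of $D-D$ is a difference in only one way. Hence $x\mapsto F^iy$ is algebraic, and this gives the isomorphism.

The only input beyond the textbook theory of curves and abelian varieties is Tate's theorem of 1966 (Theorem 2.1). No anabelian result is assumed.

Several ingredients are borrowed. The arguments of §1 are essentially those of [Tamagawa], §§1–3. Combining them with Jacobians follows Stix's suggestion in [BV], Remark 3.4. The Kummer computation in §2 is classical, and Tate's theorem is applied to related problems in [BKT] and [CV]. The surface $D-D$ of a non-hyperelliptic covering appears in the proof of [ST1], Proposition 1.8(vi), where Boxall's theorem is applied to it. The approximation argument of §4 is, to our knowledge, new.

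In §1, we show that $\alpha$ respects Frobenius elements and Tate modules. In §2, we construct $u$. In §3, we prove the theorem, using Proposition 4.1. That proposition is proved in §4, which is independent of the other sections.

## §1. Characterization of Frobenius Elements

From now on, $\Delta_U$ may be either the tame fundamental group of $U\otimes_k\bar k$ or its maximal prime-to-$p$ quotient, with $\Pi_U$ and $\tilde U$ defined accordingly. Write $q=\#k$, and let $\varphi\in G_k$ be the $q$-th power map.

Let $\tilde K$ be the function field of $\tilde U$. For a closed subgroup $H\subset\Pi_U$, let $X_H$ be the normalization of $X$ in $\tilde K^H$, and put $\tilde X=X_{\{1\}}$. The group $\Pi_U$ acts on $\tilde X$ on the left, by transport of valuation rings. We write $J_Z$ for the Jacobian of a curve $Z$. We put $\hat{\mathbb Z}'=\prod_{l\ne p}\mathbb Z_l$ and $T(A)=\prod_{l\neq p}T_l(A)$ for an abelian variety $A$.

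**Definition 1.1.** (i) A *level* is an open subgroup of $\Delta_U$ which is normal in $\Pi_U$.

(ii) An element of $\Pi_U$ has *degree* $n$, where $n$ is a positive integer, if its image in $G_k$ is $\varphi^n$.

The levels form a basis of neighbourhoods of $1$ in $\Delta_U$. For a level $N$, the scheme $X_N$ is a smooth, proper, connected curve over $\bar k$, on which $\Pi_U/N$ acts. Let $S_N\subset X_N$ be the set of points above $X-U$, and let $\Lambda_N$ be the maximal abelian prime-to-$p$ quotient of $N$. The classical description of abelian coverings of curves gives a $\Pi_U$-equivariant exact sequence of free $\hat{\mathbb Z}'$-modules
$$0\to\Big(\mathbb Z[S_N]\Big/\mathbb Z\sum_{s\in S_N}s\Big)\otimes\hat{\mathbb Z}'(1)\to\Lambda_N\to T(J_{X_N})\to0 \tag{1}$$
(cf. [Tamagawa], §1, and [Milne], §9). Here $s\otimes\hat{\mathbb Z}'(1)$ maps onto the inertia group at $s$. The map to $T(J_{X_N})$ is defined by the coverings pulled back from the multiplication maps of the Jacobian.

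Let $\sigma$ have degree $n$. Then $H=N\overline{\langle\sigma\rangle}$ is open in $\Pi_U$, and $H\cap\Delta_U=N$. So $X_H$ is a model of $X_N$ over $\mathbb F_{q^n}$, which we call the *model defined by $\sigma$*. The element $\sigma$ acts on the closed points of $X_N$, and on $T(J_{X_N})$, as the Frobenius of this model. By Weil's theorems, we have:

**(W1)** The characteristic polynomials of $\sigma$ on the left and right terms of (1) have integer coefficients. Their complex roots have absolute values $q^n$ and $q^{n/2}$, respectively.

**(W2)** The number of closed points of $X_N$ fixed by $\sigma$ is $1+q^n-\operatorname{tr}(\sigma\mid T(J_{X_N}))$.

**Lemma 1.2.** (i) *A closed point of $\tilde X$ lies in $\tilde U$ if and only if its stabilizer in $\Delta_U$ is trivial.*

(ii) *Every level contains a level $N$ such that $X_N$ has genus $\ge2$ and is not hyperelliptic.*

*Proof.* There is a level $N_0$ with $r_0=\#S_{N_0}\ne1$. Indeed, if $r=1$, then $g\ge1$, and we may take the kernel of $\Delta_U\to J_X[l]$ for a prime $l\neq p$. For $m$ prime to $p$, let $N_1$ be the kernel of $N_0\to\Lambda_{N_0}/m$. By (1), the covering $X_{N_1}\to X_{N_0}$ has ramification index $m$ over every point of $S_{N_0}$. Stabilizers in $\Delta_U$ are inertia groups, so (i) follows.

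By the Hurwitz formula, the genera $g_0$, $g_1$ of these two curves satisfy
$$2g_1-2=(N_0:N_1)\big(2g_0-2+r_0(1-1/m)\big),$$
which is positive for large $m$. Hence $X_{N_2}$ has genus $\ge2$ for every sufficiently small level $N_2$.

Take an odd prime $l\ne p$, and let $N$ be the kernel of $N_2\to J_{X_{N_2}}[l]$. The covering $X_N\to X_{N_2}$ is étale, so $X_N$ has an automorphism of order $l$ without fixed points. If $X_N$ were hyperelliptic, this automorphism would descend along the canonical double covering $X_N\to\mathbb P^1$ and fix a point of $\mathbb P^1$. Having odd order, it would fix the one or two points above it, a contradiction. ∎

Now let $V$ be a second hyperbolic curve over a finite field, with compactification $Y$, and let $\alpha:\Pi_U\xrightarrow{\sim}\Pi_V$ be an isomorphism.

**Proposition 1.3.** (i) *We have $\alpha(\Delta_U)=\Delta_V$ and $p_U=p_V$.*

(ii) *The induced map $G_{k_U}\to G_{k_V}$ sends $\varphi_U$ to $\varphi_V$, and $q_U=q_V$.*

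(iii) *For every level $N$, $\alpha$ induces an isomorphism $\psi_N:T(J_{X_N})\xrightarrow{\sim}T(J_{Y_{\alpha(N)}})$.*

*Proof.* Put $r'=\max(r-1,0)$. Hyperbolicity gives $g+r'>0$.

(i) The prime-to-$p$ part of $\Delta_U^{\rm ab}$ is $\Lambda_{\Delta_U}$. Its $p$-part is either $0$ or the Tate module $\varprojlim J_X[p^s](\bar k)$, whose rank is at most $g$. On both parts $\varphi-1$ has finite cokernel: on the first by (W1), and on the second because it is induced by an isogeny. So $\Delta_U$ has finite image in $\Pi_U^{\rm ab}$. Since $G_k$ is torsion-free, $\Delta_U$ is the inverse image of the torsion subgroup of $\Pi_U^{\rm ab}$.

Moreover, $\dim_{\mathbb F_l}\Delta_U^{\rm ab}/l$ equals $2g+r'$ for all $l\ne p$, and is smaller for $l=p$. This determines $p$.

(ii) The square of the determinant of $\varphi_U$ on $\Lambda_{\Delta_U}$ is $q_U^{2(g+r')}=p^{e_U}$, with $e_U$ a positive integer. Define $e_V$ likewise. The image of $\varphi_U$ is $\varphi_V^a$ for some $a\in\hat{\mathbb Z}^\times$, so $p^{e_U}=p^{ae_V}$ in $(\hat{\mathbb Z}')^\times$. As $p$ has order $s$ modulo $p^s-1$ for every $s\geq1$, we get $e_U=ae_V$ in $\hat{\mathbb Z}$. Two positive integers generating the same ideal of $\hat{\mathbb Z}$ are equal. Hence $e_U=e_V$ and $a=1$.

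Next, choose $N$ such that $X_N$ and $Y_{\alpha(N)}$ have positive genus. By (W1), the smallest absolute value of an eigenvalue on $\Lambda_N$ of an element of degree $1$ equals both $q_U^{1/2}$ and $q_V^{1/2}$.

(iii) Consider the map induced by $\alpha$ from the left term of (1) for $U$ to the right term of (1) for $V$. By (W1), an element of degree $1$ has coprime characteristic polynomials on the source and the target. Their resultant kills the image, and the target is torsion-free, so the map is zero. The same holds for $\alpha^{-1}$. ∎

We now use $\alpha$ to write $\Pi=\Pi_U=\Pi_V$ and $\Delta=\Delta_U=\Delta_V$. We also fix any identification $\bar k=\bar k_U=\bar k_V$. By (ii), it is $\Pi$-equivariant.

**Proposition 1.4 (Tamagawa's Criterion).** *An element $\sigma\in\Pi$ of degree $n$ fixes a closed point of $\tilde X$ if and only if it fixes a closed point of $\tilde Y$.*

*Proof.* The set of closed points of $\tilde X$ fixed by $\sigma$ is the inverse limit of the corresponding finite sets for the curves $X_N$. It is therefore nonempty exactly when all of these are nonempty. By (W2) and Proposition 1.3, $\sigma$ has as many fixed points on $X_N$ as on $Y_N$. ∎

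## §2. Kummer Theory and Tate's Theorem

We use the following result, which is the Main Theorem of [Tate].

**Theorem 2.1 (Tate).** *For abelian varieties $A$, $B$ over a finite field $\kappa$ and a prime $l\ne\operatorname{char}\kappa$, the natural map*
$$\operatorname{Hom}_\kappa(A,B)\otimes\mathbb Z_l\to\operatorname{Hom}_{G_\kappa}(T_l(A),T_l(B))$$
*is bijective.*

Fix a level $N$ and a closed point $\tilde x_0\in\tilde X$. The stabilizer of $\tilde x_0$ has open image in $G_k$, so it contains an element of some positive degree. Choose an open normal subgroup $H_0\subset\Pi$ with $H_0\cap\Delta\subset N$, and let $\sigma$ be a positive power of that element lying in $H_0$. Since $[\Pi,H_0]\subset H_0\cap\Delta$, the element $\sigma$ is central modulo $N$. By Proposition 1.4, it also fixes a closed point $\tilde y_0\in\tilde Y$.

Let $C$, $D$ be the models of $X_N$, $Y_N$ defined by $\sigma$. They are curves over the same finite field $\kappa$, and they have the same genus by Proposition 1.3(iii). The images $x_0$, $y_0$ of $\tilde x_0$, $\tilde y_0$ are $\kappa$-rational. Write $\kappa_n$ for the extension of $\kappa$ of degree $n$, and $F$ for the Frobenius endomorphism of any $\kappa$-variety. A bar denotes base change from $\kappa$ to $\bar k$, so that $\bar C=X_N$ and $\bar D=Y_N$.

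**Definition 2.2.** For $n\geq1$, let $R_n$ be the set of pairs $(x,y)\in C(\bar k)\times D(\bar k)$ which have lifts $\tilde x\in\tilde X$, $\tilde y\in\tilde Y$ fixed by one and the same element of the coset $N\sigma^n$.

We shall not need to know whether $R_n$ is the graph of a map.

**Lemma 2.3.** *The set $R_n$ is $\Pi$-stable, is contained in $C(\kappa_n)\times D(\kappa_n)$, and projects onto both factors.*

*Proof.* The coset $N\sigma^n$ is stable under conjugation, and its elements act on $C(\bar k)$ and $D(\bar k)$ as $F^n$. This gives the first two assertions.

Let $\tilde x$ lift a point $x\in C(\kappa_n)$. Then $\sigma^n\tilde x$ also lifts $x$, so $\nu\sigma^n\tilde x=\tilde x$ for some $\nu\in N$. By Proposition 1.4, $\nu\sigma^n$ fixes a closed point of $\tilde Y$. Hence the first projection is surjective. The same argument applies to the second. ∎

**Proposition 2.4.** *For every $n\geq 1$, there is $u\in\operatorname{Hom}_\kappa(J_C,J_D)$ such that $u[x-x_0]-[y-y_0]$ has $p$-power order for all $(x,y)\in R_n$.*

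*Proof.* Let $m$ be the prime-to-$p$ part of $\#J_D(\kappa_n)$. Pull back the étale covering $m:\bar J_C\to\bar J_C$ along $x\mapsto[x-x_0]$. The resulting covering of $\bar C$ splits over $\tilde X$. So the composite $\tilde X\to\bar C\to\bar J_C$ has a unique lift $a_C:\tilde X\to\bar J_C$ through multiplication by $m$ with $a_C(\tilde x_0)=0$.

For a closed point $\tilde x$ above $x$ and for $\nu\in N$, we have
$$m\,a_C(\tilde x)=[x-x_0],\qquad a_C(\nu\tilde x)=a_C(\tilde x)+\rho_C(\nu),\qquad a_C(\sigma\tilde x)=Fa_C(\tilde x).$$
Here $\rho_C:N\to T(J_C)/m=J_C[m]$ is the map given by (1), and the second formula is its definition. The third formula holds because $\sigma^{-1}a_C\sigma$ is another lift vanishing at $\tilde x_0$, where $\sigma$ acts on $\bar J_C$ through $\bar k$. Define $a_D$ and $\rho_D$ in the same way.

The isomorphism $\psi_N$ commutes with $\sigma$, hence with $G_\kappa$. By Theorem 2.1 and the Chinese remainder theorem, some $u\in\operatorname{Hom}_\kappa(J_C,J_D)$ agrees with $\psi_N$ modulo $m$. Thus $u\circ\rho_C=\rho_D$.

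Suppose that $\nu\sigma^n$ fixes lifts $\tilde x$, $\tilde y$ of $x$, $y$. Then
$$(1-F^n)a_C(\tilde x)=\rho_C(\nu),\qquad(1-F^n)a_D(\tilde y)=\rho_D(\nu).$$
Therefore $z=u(a_C(\tilde x))-a_D(\tilde y)$ is killed by $1-F^n$, that is, $z\in J_D(\kappa_n)$. By the choice of $m$, the point $mz=u[x-x_0]-[y-y_0]$ has $p$-power order. ∎

## §3. Construction of the Isomorphism

**Proposition 3.1.** *Let $N$ be a level such that $Y_N$ has genus $\ge2$ and is not hyperelliptic. Then there is a $\Pi$-equivariant isomorphism of schemes $X_N\xrightarrow{\sim}Y_N$.*

*Proof.* We use the notation of §2. Let $n$ be a large prime. By Lemma 2.3 and Proposition 2.4, we may apply Proposition 4.1 to $R_n$. It gives an isomorphism of schemes $\theta:X_N\to Y_N$ such that
$$\theta(x)=y\quad\text{for all }(x,y)\in R_n\text{ with }y\notin D(\kappa).$$
The group of $\bar k$-automorphisms of $Y_N$ is finite, and $\#D(\kappa_n)\to\infty$. So we may take $n$ so large that only the identity of this group fixes $D(\kappa_n)-D(\kappa)$ pointwise.

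For $\gamma\in\Pi$, consider the automorphism $\tau=\gamma^{-1}\theta\gamma\theta^{-1}$ of $Y_N$. It is a $\bar k$-automorphism, because $\operatorname{Aut}(\bar k)$ is abelian and $\gamma$ acts in the same way on the constants of $X_N$ and $Y_N$.

Let $y\in D(\kappa_n)-D(\kappa)$, and choose $x$ with $(x,y)\in R_n$. Then $(\gamma x,\gamma y)\in R_n$. Also $\gamma y\notin D(\kappa)$, since $\gamma$ commutes with $\sigma$ on $Y_N$. Hence $\theta(x)=y$ and $\theta(\gamma x)=\gamma y$, so $\tau(y)=y$. By the choice of $n$, we conclude that $\tau=1$. ∎

**Theorem 3.2 (The Prime-to-$p$ and Tame Anabelian Theorems).** *Let $U$, $V$ be hyperbolic curves over finite fields, and let $\Pi_U$, $\Pi_V$ be their geometrically prime-to-characteristic or tame fundamental groups. Every isomorphism $\alpha:\Pi_U\xrightarrow{\sim}\Pi_V$ is induced by exactly one commutative square as in Theorem 1.*

*Proof.* Identify the two groups with $\Pi$ as in §1. Since $U=\tilde U/\Pi$ and $V=\tilde V/\Pi$, such a square is the same thing as a $\Pi$-equivariant isomorphism $\tilde U\to\tilde V$.

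*Existence.* Let $H$ run through the open normal subgroups of $\Pi$ for which $X_H$ has genus $\ge2$. These are cofinal by Lemma 1.2(ii). Let $I_H$ be the set of $\Pi$-equivariant isomorphisms of schemes $X_H\to Y_H$. Passage to quotients makes these sets an inverse system.

Each $I_H$ is finite, because a curve of genus $\ge2$ over a finite field has finitely many automorphisms as a scheme. Each $I_H$ is nonempty: by Lemma 1.2(ii), Proposition 3.1 applies to some level $N\subset H$, and we may divide the resulting isomorphism by $H$.

Hence $\varprojlim I_H$ is nonempty, and we obtain a $\Pi$-equivariant isomorphism $\tilde X\to\tilde Y$. By Lemma 1.2(i), it maps $\tilde U$ onto $\tilde V$.

*Uniqueness.* It suffices to show that an automorphism $\tau$ of the field $\tilde K$ which commutes with $\Pi$ is trivial. Let $N$ be a level such that $X_N$ has genus $g_N\ge2$. Then $\tau$ acts on the scheme $X_N$.

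For $m$ prime to $p$, it acts trivially on $H^1(X_N,\mathbb Z/m)\subset\operatorname{Hom}(N,\mathbb Z/m)$, since it commutes with $N$. By Poincaré duality, cup products of such classes generate
$$H^2(X_N,\mathbb Z/m)=\operatorname{Hom}(\mu_m(\bar k),\mathbb Z/m).$$
So $\tau$ fixes every root of unity, and hence all of $\bar k$.

Thus $\tau$ induces a $\bar k$-automorphism of $X_N$ with Lefschetz number $2-2g_N<0$. An automorphism other than the identity has nonnegative Lefschetz number, since its graph meets the diagonal properly. So $\tau$ is the identity on every such $X_N$, and $\tau=1$. ∎

## §4. Recovering the Algebraic Structure

In this section, $\kappa$ is a finite field of characteristic $p$ with $Q$ elements and algebraic closure $\bar k$. Let $C$, $D$ be smooth, proper, geometrically connected curves over $\kappa$ of the same genus $g\ge2$, with points $x_0\in C(\kappa)$, $y_0\in D(\kappa)$. The symbols $\kappa_n$, $F$, $\bar C$, $\bar D$ have the same meaning as in §2. We assume that $\bar D$ is not hyperelliptic.

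**Proposition 4.1 (Recovering the Algebraic Structure).** *The following holds for every sufficiently large prime $n$. Let $R\subset C(\kappa_n)\times D(\kappa_n)$ be a subset which projects onto both factors. Suppose that there is $u\in\operatorname{Hom}_\kappa(J_C,J_D)$ such that $u[x-x_0]-[y-y_0]$ has $p$-power order for all $(x,y)\in R$. Then there is an isomorphism of schemes $\theta:\bar C\to\bar D$, not necessarily over $\bar k$, such that $\theta(x)=y$ for all $(x,y)\in R$ with $y\notin D(\kappa)$.*

We first dispose of the $p$-primary error.

**Lemma 4.2.** *If $n>p^g$ is prime, then $F$ acts trivially on the $p$-primary part $B$ of $J_D(\kappa_n)$.*

*Proof.* As $F^n=1$ on $B$ and $n\ne p$, we have $B=B^F\oplus(F-1)B$. If the second summand were nonzero, it would contain a point of order $p$ not fixed by $F$. The orbit of this point would have $n$ elements, whereas $\#J_D[p](\bar k)\le p^g$. ∎

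Let $W\subset J_D$ be the image of the morphism $D\times D\to J_D$, $(y,y')\mapsto[y-y']$. Every nonzero point of $W(\bar k)$ comes from exactly one pair. Indeed, if $[y-y']=[z-z']$, then $y+z'$ and $z+y'$ are linearly equivalent. Since $\bar D$ is not hyperelliptic, these divisors are equal. If $y\ne y'$, this forces $(y,y')=(z,z')$.

Fix a symmetric ample line bundle $L$ on $J_D$ such that $W$ is the common zero locus of a family of sections of $L$. Any high power of a symmetric ample bundle will do. The group $M=\operatorname{Hom}_\kappa(J_C,J_D)$ is free of finite rank, and $F$ acts on it by composition. For $v\in M$, define
$$h_v:C\to J_D,\qquad h_v(x)=v[x-x_0].$$

**Lemma 4.3.** *There is a Euclidean norm on $M_{\mathbb R}=M\otimes\mathbb R$ with the following properties.*

(i) *$\|Ft\|=Q^{1/2}\|t\|$ for all $t\in M_{\mathbb R}$.*

(ii) *If $v\in M$ and $h_v$ maps more than $\|v\|^2$ points of $C(\bar k)$ into $W$, then $h_v(C)\subset W$.*

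*Proof.* Put $\|v\|^2=\deg h_v^*L$. By the theorem of the cube ([Mumford], §6), this is an integer-valued quadratic form on $M$. If $v\ne0$, then $h_v$ is nonconstant, since $C$ generates $J_C$, and so $\deg h_v^*L>0$. The form is thus positive definite over $\mathbb Q$, hence over $\mathbb R$.

Assertion (i) follows from $F^*L\simeq L^{\otimes Q}$. If $h_v(C)\not\subset W$, some section of $L$ vanishing on $W$ pulls back to a nonzero section of $h_v^*L$. This section has at most $\|v\|^2$ zeros, which proves (ii). ∎

**Lemma 4.4 (Small Representatives).** *There is an integer $b$ with the following property. For every $n\ge1$ and every $u\in M$, there are integers $0\le j<i\le b$ and an element $v\in M$ such that*
$$v\equiv(F^i-F^j)u\pmod{(F^n-1)M},\qquad\|v\|^2\le Q^n/4 .$$

*Proof.* Cover the compact torus $M_{\mathbb R}/M$ by finitely many sets of diameter $<1/4$, and let $b$ be their number.

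By Lemma 4.3(i), $F^n-1$ is invertible on $M_{\mathbb R}$. Put $t=(F^n-1)^{-1}u$. Two of the $b+1$ points $t,Ft,\dots,F^bt$ have images in the same set of the covering. So there are $0\le j<i\le b$ and $w\in M$ with $\|F^it-F^jt-w\|<1/4$. Set
$$v=(F^n-1)(F^it-F^jt-w)=(F^i-F^j)u-(F^n-1)w .$$
Then $v\in M$, and $\|v\|\le(Q^{n/2}+1)/4\le Q^{n/2}/2$. ∎

*Proof of Proposition 4.1.* By the Weil estimate, every sufficiently large prime $n$ satisfies
$$n>\max(b,p^g),\qquad\#C(\kappa_n)>Q^n/4,\qquad\#D(\kappa_n)\ge\#D(\kappa)+2 .$$
Given such an $n$, and given $R$ and $u$, choose $i$, $j$, $v$ by Lemma 4.4.

Let $(x,y)\in R$. Every element of $(F^n-1)M$ kills $[x-x_0]\in J_C(\kappa_n)$. By Lemma 4.2, $F^i-F^j$ kills $u[x-x_0]-[y-y_0]$. Therefore
$$h_v(x)=(F^i-F^j)[y-y_0]=[F^iy-F^jy]. \tag{2}$$
So $h_v$ maps all of $C(\kappa_n)$ into $W$. As $\#C(\kappa_n)>\|v\|^2$, Lemma 4.3(ii) gives
$$h_v(C)\subset W .$$
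If $y\notin D(\kappa)$, then the $F$-orbit of $y$ has $n>i-j$ elements, so the point (2) is nonzero. In particular, the open set $C^\circ=\bar C-h_v^{-1}(0)$ is nonempty.

Consider the reduced closed subscheme
$$Z=\{(x,z,z')\mid h_v(x)=[z-z']\}\subset C^\circ\times\bar D\times\bar D .$$
The projection $Z\to C^\circ$ is proper. It is bijective on closed points, because each nonzero point of $W$ is a difference in exactly one way. Hence $Z$ is an irreducible curve.

Let $E$ be the normalization of the closure of $Z$ in $\bar C\times\bar D\times\bar D$, and let $\pi_1:E\to\bar C$, $\pi_2:E\to\bar D$ be the first two projections. The morphism $\pi_1$ is generically injective, hence purely inseparable and bijective. By (2),
$$\pi_2(\pi_1^{-1}(x))=F^iy\quad\text{for all }(x,y)\in R\text{ with }y\notin D(\kappa). \tag{3}$$
There are at least two such $y$, so $\pi_2$ is nonconstant.

Recall that a purely inseparable morphism $\pi:E\to E'$ of degree $p^s$ between smooth proper curves over $\bar k$ identifies $\bar k(E')$ with $\bar k(E)^{p^s}$. The field isomorphism $f\mapsto(\pi^*f)^{1/p^s}$ then gives an isomorphism of schemes $E\to E'$ which agrees with $\pi$ on points. In particular, the two curves have the same genus.

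Applying this to $\pi_1$, we see that $E$ has genus $g$. Since $\bar D$ also has genus $g\ge2$, the Hurwitz formula shows that $\pi_2$ has separable degree $1$. So both $\pi_1$ and $\pi_2$ agree on points with isomorphisms of schemes. Finally, the permutation $F^{-i}$ of $D(\bar k)$ is induced by an automorphism of the scheme $\bar D$, namely an element of $G_\kappa$. Thus $F^{-i}\circ\pi_2\circ\pi_1^{-1}$ is induced by an isomorphism of schemes $\theta:\bar C\to\bar D$. By (3), $\theta$ has the required property. ∎

This also completes the proof of Theorem 3.2, and hence of Theorem 1.

**Remark 4.5.** (i) Reducing $u$ itself modulo $F^n-1$ only gives $\|u\|^2=O(Q^n)$, which has the same order of magnitude as $\#C(\kappa_n)$. Passing to $(F^i-F^j)u$ makes the implied constant as small as we wish. The cost is that $D$ is replaced by the surface $W$, and this surface does not depend on $i$, $j$ or $n$.

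(ii) Lemma 4.2 controls the torsion at the single prime missing from $\Delta_U$. We have no such control for all primes other than a given $l$, and we make no claim about geometrically pro-$l$ fundamental groups.
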